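# Chow Complexes via Dimension Shifting

Claude

*Autonomous unpublished manuscript*

**Abstract:** Eisenbud and Schreyer attach to each coherent sheaf on $\mathbf P^n$ a canonical complex of vector bundles on each Grassmannian. These complexes compute the direct images of the sheaf along the incidence correspondences, and one of them has the Chow form as its determinant. We prove this from the Koszul complex, Hilbert's syzygy theorem, and the cohomology of $\mathcal O(i)$ for $i\ge0$. Beilinson's monad and the formula for the terms of the Tate resolution, which the original proof assumes, come out as two special cases. We also deduce the determinantal and Pfaffian formulas for Ulrich sheaves.

Fix a field $K$ and a $K$-vector space $W$ of dimension $n+1$. Put $S=\operatorname{Sym}W$ and $\mathbf P=\operatorname{Proj}S$. The Grassmannian $\mathbf G_l$ of $l$-dimensional subspaces of $W$ parametrizes the planes of codimension $l$ in $\mathbf P$. If $X\subset\mathbf P$ is a variety of dimension $k<n$, then meeting $X$ is one condition on a plane in $\mathbf G_{k+1}$, and the equation expressing it is the *Chow form* of $X$. For the standard conic this is the resultant of two binary quadrics, which in Plücker coordinates reads
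$$\det\begin{pmatrix}[01]&[02]\\ [02]&[12]\end{pmatrix}.$$
The Chow form of a $k$-dimensional coherent sheaf is the product of the Chow forms of the $k$-dimensional components of its support, counted over $\overline K$ with their multiplicities.

Cayley [1848] wrote resultants as determinants of complexes. Knudsen and Mumford [1976], following Grothendieck, obtained the Chow form of any sheaf $\mathcal F$ from $\mathbf R\pi_{2*}\pi_1^*\mathcal F$, where
$$\mathbf P\xleftarrow{\ \pi_1\ }\mathbf F_l\xrightarrow{\ \pi_2\ }\mathbf G_l$$
is the incidence correspondence of points and planes. The main theorem of Eisenbud and Schreyer [2001, Theorems 0.1, 1.2 and 1.4] represents this direct image by an explicit complex. It is obtained by applying a functor $\mathbf U_l$ to the *Tate resolution* $\mathbf T(\mathcal F)$, an exact complex over an exterior algebra. Both are defined in Section 1. Write $U_l$ for the tautological subbundle on $\mathbf G_l$.

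**Theorem 0.1** *Let $\mathcal F$ be any coherent sheaf on $\mathbf P$, and let $0\le l\le n+1$. Then $\mathbf U_l(\mathcal F):=\mathbf U_l(\mathbf T(\mathcal F))$ is a bounded complex of vector bundles, determined up to isomorphism by $\mathcal F$, and*
$$\mathbf U_l(\mathcal F)\simeq\mathbf R\pi_{2*}\pi_1^*\mathcal F,\qquad \mathbf U_l(\mathcal F)^e\cong\bigoplus_j H^j(\mathcal F(e-j))\otimes\wedge^{j-e}U_l .$$
*If $\dim\mathcal F=k<n$, then the determinant of $\mathbf U_{k+1}(\mathcal F)$ is the Chow form of $\mathcal F$.*

The original proof rests on two theorems of Eisenbud, Fløystad and Schreyer [2003]. Their Theorem 4.1 gives the terms of $\mathbf T(\mathcal F)$, and is proved through a theory of linear parts of free complexes. Their Theorem 6.1 says that $\mathbf U_n(\mathcal F)$ is a monad for $\mathcal F$, as in Beilinson [1978], and is proved by truncating an infinite double complex. The monad is then carried to $\mathbf G_l$ by a cohomology calculation on fibres and the base change theorem.

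Coandă [2003] shortened the proofs of the two inputs within the Bernstein–Gel'fand–Gel'fand correspondence. Brown and Erman [2026] reproved them with a Fourier–Mukai transform, homological perturbation, and a resolution of the diagonal. Groh and Zach [2026] construct related direct image complexes from Čech complexes.

The proof below needs none of these tools. The Tate resolution $T$ is exact, so each of its graded strands $T_d$ is an exact complex of vector spaces. The Euler sequence gives a short exact sequence of complexes on $\mathbf P$,
$$0\to\mathbf U_n(T(d))\to T_d\otimes\mathcal O\to\mathbf U_n(T(d-1))\otimes\mathcal O(1)\to0 .$$
So, up to shift and twist, the cohomology of $\mathbf U_n(T(d))$ does not depend on $d$. For large $d$ this complex is a Koszul complex resolving $\mathcal F(d)$. That settles $l=n$. We define $\mathbf U_l$ as a kernel, so that it commutes with direct image, and the other values of $l$ follow. Finally, the case $l=0$ is the formula for the terms, which therefore needs no separate theory.

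Passing from $l=n$ to general $l$ by direct image is Eisenbud and Schreyer's idea, and in [2008] they also push the monad down to the base of a family. The sequence above is a slice of the double complex of Eisenbud, Fløystad and Schreyer. That shifting $T$ twists the monad is a known consequence of their theorem; see also Eisenbud, Erman and Schreyer [2015]. The contribution here is to prove the shifting property first, from one long exact sequence, and to derive the whole theorem from it.

Section 1 contains the complete proof of Theorem 0.1. Sections 2 and 3 deduce the other two theorems stated in the introduction of Eisenbud and Schreyer [2001]. For these, let $\mathcal F$ have dimension $k$ with $0<k<n$, and put $c=n-k$ and $M=\bigoplus_mH^0(\mathcal F(m))$.

**Theorem 0.2** *The complex $\mathbf U_{k+1}(\mathcal F)$ consists of one map $\mathcal O(-1)^d\to\mathcal O^d$ exactly when $M$ is a Cohen–Macaulay module with a linear free resolution*
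$$L:\quad 0\to P_c\otimes S(-c)\xrightarrow{\varphi_c}\cdots\to P_1\otimes S(-1)\xrightarrow{\varphi_1}P_0\otimes S .$$

Such an $\mathcal F$ is called an *Ulrich sheaf*. The matrices $\varphi_i$ have linear entries, so they can be evaluated at any $v\in W^*$.

**Theorem 0.3** *Let $\mathcal F$ be an Ulrich sheaf.*

*a) At the plane spanned by $v_1,\dots,v_c\in W^*$, the map of Theorem 0.2 is*
$$\Psi=\varphi_1(v_1)\varphi_2(v_2)\cdots\varphi_c(v_c).$$
*Its entries are linear in the Plücker coordinates, and $\det\Psi$ is the Chow form of $\mathcal F$.*

*b) Suppose that $\mathcal F$ is a sheaf on a $k$-dimensional variety $X$, with an $\epsilon$-symmetric pairing ($\epsilon=\pm1$) that induces an isomorphism $\mathcal F\cong\mathcal Hom(\mathcal F,\omega_X(k+1))$. Then $\Psi$ is $\epsilon$-symmetric in suitable bases. If $\epsilon=-1$ and $\operatorname{char}K\ne2$, its Pfaffian is a square root of the Chow form of $\mathcal F$.*

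## 1 Chow complexes obtained by dimension shifting

Let $0\to U\to W\otimes\mathcal O\to Q\to0$ be the tautological sequence on $\mathbf G_l$. For $l=n$ we have $\mathbf G_n=\mathbf P$ and $Q=\mathcal O(1)$. We use two standard forms of the Koszul complex.

**Lemma 1.1** *For $p\ge0$ the following complexes, with the Koszul differentials, are exact:*

*a)* $\ \cdots\to S_{p-2}\otimes\wedge^2U\to S_{p-1}\otimes U\to S_p\otimes\mathcal O\to\operatorname{Sym}^pQ\to0$;

*b)* $\ 0\to\wedge^pU\to\wedge^pW\otimes\mathcal O\to\wedge^{p-1}W\otimes Q\to\cdots\to\operatorname{Sym}^pQ\to0$.

*Proof.* For a finite free module $A$, the Koszul complex $\operatorname{Sym}A\otimes\wedge A$ resolves the ground ring. Locally $W\otimes\mathcal O=U\oplus Q$. Take $A=U$ and tensor with $\operatorname{Sym}Q$ to get a). Take $A=Q$ and tensor with $\wedge U$ to get b). ∎

**The functor $\mathbf U_l$.** Let $V=W^*$, placed in degree $-1$, and let $E=\wedge V$. Choose dual bases $x_i$ of $W$ and $e_i$ of $V$. Contraction from the left makes $\omega_E=\wedge W$ a free graded $E$-module, with generator in degree $n+1$ and socle in degree $0$. Its $E$-linear endomorphisms are the contractions from the right. Twists are given by $N(p)_d=N_{p+d}$. For a graded $E$-module $N$ put
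$$\mathbf U_l(N)=\ker\bigl(\theta:N_0\otimes\mathcal O\to N_{-1}\otimes Q\bigr),\qquad\theta(z)=\sum_ie_iz\otimes x_i .$$
By Lemma 1.1 b) we have $\mathbf U_l(\omega_E(p))=\wedge^pU$. A contraction of $\wedge W$ is sent to its restriction to $\wedge U$. So on free modules this is the functor of Eisenbud and Schreyer.

**The Tate resolution.** Let $M$ be any finitely generated graded $S$-module with sheaf $\mathcal F$. Form the complex of free $E$-modules $R=\mathbf R(M)$ with
$$R^e=M_e\otimes\omega_E(-e),\qquad m\otimes a\mapsto\sum_ix_im\otimes ae_i .$$
The module $R^e$ lives in degrees $e,\dots,e+n+1$. The degree $d$ strand $R_d$ has terms $M_e\otimes\wedge^{d-e}W$, and is the Koszul complex computing $\operatorname{Tor}^S(M,K)_d$.

Take a finite graded free resolution of $M$, and let $r$ exceed the degrees of the generators of all its terms. Then $R_d$ is exact for $d\ge r$, so $R$ is exact at $R^e$ for $e\ge r$. The Tate resolution $T=\mathbf T(\mathcal F)$ is $R^{\ge r}$, continued to the left by a minimal free resolution of $\ker(R^r\to R^{r+1})$.

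The complex $T$ is exact. It is also *minimal*, meaning that its differential has image in $VT$; at the splice this holds because the kernel is the image of $R^{r-1}$. By uniqueness of minimal free resolutions, such a complex is determined up to isomorphism by any right-hand tail. Hence $T$ depends only on $\mathcal F$, and
$$\mathbf T(\mathcal F(t))^j=T^{j+t}(t).\tag{1}$$

A minimal generator of $T^{e-1}$ maps to a nonzero element of $VT^e$, so the top degree drops at each step to the left. Thus every $T^e$ lives in degrees $\le e+n+1$. Consequently each strand $T_d$ is bounded, and
$$T_d=R_d\quad\text{for }d>r+n.\tag{2}$$

**Theorem 1.2** *We have $\mathbf U_l(T)\simeq\mathbf R\pi_{2*}\pi_1^*\mathcal F$ and $T^e\cong\bigoplus_jH^j(\mathcal F(e-j))\otimes\omega_E(j-e)$.*

*Proof.* Let $C_d=\mathbf U_n(T(d))\subset T_d\otimes\mathcal O_{\mathbf P}$.

*Step 1: large $d$.* Let $d>r+n$. By (2), $C_d$ is the complex
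$$\cdots\to M_{d-2}\otimes\wedge^2U\to M_{d-1}\otimes U\to M_d\otimes\mathcal O,$$
ending in cohomological degree $d$. Augment it by $M_d\otimes\mathcal O\to\widetilde M(d)\to0$. The augmented complex is an exact functor of $M$. By Lemma 1.1 a) it has no cohomology when $M=S(-a)$ with $a\le d$. By induction along the finite free resolution, it has none for our $M$. So the only cohomology of $C_d$ is $\mathcal F(d)$, in degree $d$.

*Step 2: shifting.* On $\mathbf P$, where $Q=\mathcal O(1)$, Lemma 1.1 b) breaks into the short exact sequences
$$0\to\wedge^pU\to\wedge^pW\otimes\mathcal O\xrightarrow{\theta}(\wedge^{p-1}U)(1)\to0 .$$
The terms of $T$ are free and $\theta$ commutes with $E$-linear maps. So for every $d$ we have an exact sequence of complexes
$$0\to C_d\to T_d\otimes\mathcal O\xrightarrow{\theta}C_{d-1}\otimes\mathcal O(1)\to0 .$$
The middle complex is exact, whence $\mathcal H^i(C_{d-1})(1)\cong\mathcal H^{i+1}(C_d)$. Iterating gives $\mathcal H^i(C_0)(d)\cong\mathcal H^{i+d}(C_d)$. By Step 1, $\mathbf U_n(T)=C_0\simeq\mathcal F$.

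*Step 3: any $l$.* For $l=n+1$ the variety $\mathbf F_l$ is empty and $\mathbf U_l(T)=T_0$ is exact. Let $l\le n$, and put $\Phi=\pi_{2*}\pi_1^*$. The map $\pi_1$ is flat, and $\pi_2$ is the projective bundle $\mathbf P(Q)$. Hence $\Phi$ is left exact, and for $i\ge0$ the sheaf $\mathcal O(i)$ is $\Phi$-acyclic with $\Phi(\mathcal O(i))=\operatorname{Sym}^iQ$, compatibly with multiplication by $W$.

Thus $\Phi$ carries the map $\theta$ on $\mathbf P$ to the map $\theta$ on $\mathbf G_l$. Taking kernels gives $\Phi\circ\mathbf U_n=\mathbf U_l$. Moreover, Lemma 1.1 b) on $\mathbf P$ is a $\Phi$-acyclic resolution of $\wedge^pU_n$, and $\Phi$ turns it into Lemma 1.1 b) on $\mathbf G_l$, which is again exact. So $\wedge^pU_n$ is $\Phi$-acyclic, and
$$\mathbf R\pi_{2*}\pi_1^*\mathcal F\simeq\Phi(\mathbf U_n(T))=\mathbf U_l(T).$$

*Step 4: the terms.* Take $l=0$. Then $\mathbf G_0$ is a point, $\mathbf F_0=\mathbf P$, and $\mathbf U_0(N)=(\operatorname{soc}N)_0$. The differential of $T$ vanishes on $\operatorname{soc}T=V^{n+1}T$, by minimality. So Step 3 says that $(\operatorname{soc}T^j)_0\cong H^j(\mathcal F)$. Applying this to $\mathcal F(e-j)$ and using (1), we get
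$$(\operatorname{soc}T^e)_{e-j}\cong H^j(\mathcal F(e-j)).$$
This is the assertion, because a free module $N$ is isomorphic to $\bigoplus_t(\operatorname{soc}N)_t\otimes\omega_E(-t)$. ∎

Since $\mathbf U_l(\omega_E(p))=\wedge^pU_l$, both formulas of Theorem 0.1 are proved. Its last sentence follows by the usual argument, which we include.

A generically exact bounded complex $C$ of vector bundles on a smooth variety has a determinant, a rational section of $\bigotimes_e(\det C^e)^{(-1)^e}$. Its order at a point $\eta$ of codimension one is $\sum_e(-1)^e\operatorname{length}\mathcal H^e(C)_\eta$. See Knudsen and Mumford [1976], or Gel'fand, Kapranov and Zelevinsky [1994, Appendix A, Theorem 30].

**Corollary 1.3** *If $\dim\mathcal F=k<n$, then $\mathbf U_{k+1}(\mathcal F)$ is generically exact. In codimension one it has cohomology only in degree $0$, and its determinant is the Chow form of $\mathcal F$.*

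*Proof.* Extend scalars to $\overline K$. Let $\sum m_X[X]$ be the $k$-cycle of $\mathcal F$. Since $\pi_1$ is a Grassmann bundle, $\pi_1^*\mathcal F$ has cycle $\sum m_X[\pi_1^{-1}X]$, and its support $Y$ has dimension $\dim\mathbf G_{k+1}-1$. So $Y$ does not dominate $\mathbf G_{k+1}$, and it is finite over a neighbourhood of every point of codimension one. The higher direct images vanish at these points. By Theorem 1.2, the divisor of the determinant is $\sum m_X\,\pi_{2*}[\pi_1^{-1}X]$.

It remains to see that $\pi_1^{-1}X$ maps birationally onto its image. Let $x$ be a smooth point of $X$. The lines through $x$ that are tangent to $X$ at $x$, or meet $X$ again, form a family of dimension at most $k$. A general plane of codimension $k+1$ through $x$ contains none of them. So one fibre of the proper map $\pi_1^{-1}X\to\mathbf G_{k+1}$ is a single reduced point, and near that fibre the map is a closed immersion. ∎

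## 2 Ulrich sheaves and two-term complexes

From now on $0<k=\dim\mathcal F<n$, $c=n-k$, and $M=\bigoplus_mH^0(\mathcal F(m))$. We use a linear projection, as do Eisenbud and Schreyer [2001, Proposition 2.1].

*Proof of Theorem 0.2.* On a line in $\mathbf G_{k+1}$ the bundle $U$ is $\mathcal O^k\oplus\mathcal O(-1)$. So for $1\le p\le k$ the bundle $\wedge^pU$ is a summand of neither $\mathcal O^d$ nor $\mathcal O(-1)^d$. By Theorem 0.1, the complex has the stated form, in degrees $-1$ and $0$, exactly when the following holds:

$(*)$ among the groups $H^j(\mathcal F(-p))$ with $0\le p\le k+1$, only $H^0(\mathcal F)$ and $H^k(\mathcal F(-k-1))$ are nonzero.

The two ranks then agree by generic exactness.

Both $(*)$ and the condition on $M$ are unaffected by field extension, so let $K$ be infinite. Choose linear forms $x_0,\dots,x_k$ with no common zero on the support of $\mathcal F$, and put $A=K[x_0,\dots,x_k]$. Let $\mathcal G$ be the direct image of $\mathcal F$ under the resulting finite map to $\mathbf P^k$. The twists of $\mathcal G$ and of $\mathcal F$ have the same cohomology.

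Assume $(*)$. On $\mathbf P^k$, the complex $\mathbf U_k(\mathcal G)\simeq\mathcal G$ has terms $H^e(\mathcal G)\otimes\mathcal O$, and its differentials are zero by minimality. So $\mathcal G\cong\mathcal O^d$, and $M\cong A^d$ as a graded $A$-module. Conversely, $M\cong A^d$ gives $\mathcal G\cong\mathcal O^d$, and hence $(*)$.

If $M\cong A^d$, then $M$ is Cohen–Macaulay. Whenever $M$ is Cohen–Macaulay it is free over $A$, and its graded Betti numbers are those of the finite length module $N=M/(x_0,\dots,x_k)M$ over a polynomial ring in $c$ variables. If $N=N_0$, then $N$ is resolved by copies of the Koszul complex, which is linear. If the resolution of $N$ is linear, then $N$ is generated in degree $0$, and its socle $\operatorname{Tor}_c(N,K)(c)$ also lies in degree $0$, so $N=N_0$. Thus $M$ is Cohen–Macaulay with linear resolution exactly when $M\cong A^d$. ∎

## 3 Determinantal and Pfaffian formulas

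Let $\mathcal F$ be an Ulrich sheaf, with resolution $L$ as in Theorem 0.2. Since $\varphi_{i-1}(v)\varphi_i(v)=0$, the rule $vz=\varphi_i(v)z$ makes $P=\bigoplus P_i$ a graded $E$-module, as in Bernstein, Gel'fand and Gel'fand [1978]. The matrix $\Psi$ is the action of $v_1\wedge\cdots\wedge v_c$, so it is linear in the Plücker coordinates. When $c!$ is invertible, it is the matrix $\frac1{c!}\varphi_1\wedge\cdots\wedge\varphi_c$ of Eisenbud and Schreyer.

*Proof of Theorem 0.3 a).* The strands of $R=\mathbf R(M)$ compute $\operatorname{Tor}^S(M,K)$. So the only cohomology of $R$ is $Z=\ker(R^0\to R^1)$, and $\dim Z_i=\dim P_i$. As $Z$ lives in degrees $\le c<n+1$, it lies in $VR^0$. Hence $T$ is $R$ continued by a minimal free resolution of $Z$.

The identification $P_0=M_0$ extends to an $E$-linear map $P\to\operatorname{Hom}_K(E,M_0)=R^0$. This map is injective, because minimality of $L$ gives $\operatorname{soc}P=P_0$. Its composite with $R^0\to R^1$ is, in degree $1$, the zero map $P_1\to M_0\otimes W\to M_1$. So the image of the composite misses the socle of $R^1$, and is zero. Comparing dimensions, we get $P\cong Z$.

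By $(*)$ and Theorem 1.2, $T^{-1}\cong\omega_E(k+1)^d$ is generated in degree $c$. The minimal cover $T^{-1}\to P$ is therefore the multiplication $E\otimes P_c\to P$. Let $v_1,\dots,v_c$ be a local basis of $Q^*\subset V\otimes\mathcal O$. Then $\mathbf U_{k+1}(T^{-1})$ consists of the degree $0$ sections killed by all the $v_i$. These are the sections $v_1\cdots v_c\otimes z$ with $z\in P_c\otimes\mathcal O$, and such a section maps to $\Psi z$. Corollary 1.3 identifies the determinant. ∎

For part b), the only sign in question can be read off at the generic point of $X$.

*Proof of Theorem 0.3 b).* Put $D(\mathcal G)=\mathcal Ext^c_{\mathbf P}(\mathcal G,\mathcal O(-c))$. Then $D(\mathcal O_X)=\omega_X(k+1)$, and for $\mathcal O_X$-modules there is the standard natural isomorphism $D(\mathcal G)\cong\mathcal Hom(\mathcal G,D(\mathcal O_X))$; compare Hartshorne [1977, III.7.4]. So the pairing is an isomorphism $\sigma:\mathcal F\to D(\mathcal F)$.

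Let $L^\vee$ have terms $L_i^\vee=\operatorname{Hom}(L_{c-i},S(-c))$ and the transposed differentials, with no signs. It is the linear resolution of $\operatorname{Ext}^c(M,S(-c))$. This module has depth $k+1\ge2$, so it is the module of twisted sections of $D(\mathcal F)$. Thus $\sigma$ lifts to an isomorphism $L\to L^\vee$, given by constant matrices $\sigma_i:P_i\to P_{c-i}^*$ with $\sigma_{i-1}\varphi_i=\varphi_{c-i+1}^t\sigma_i$. Let $\kappa=(-1)^{c(c-1)/2}$ be the sign of reversing $c$ vectors. Then
$$\sigma_0\Psi=\varphi_c(v_1)^t\cdots\varphi_1(v_c)^t\,\sigma_c=\kappa\,\Psi^t\sigma_c .$$
To see that $\sigma_0\Psi$ is $\epsilon$-symmetric, it therefore suffices to show that $\sigma_c^t=\epsilon\kappa\,\sigma_0$.

The matrices $\sigma_{c-i}^t$ form a second chain map $L\to L^\vee$. It induces a map $\sigma':\mathcal F\to D(\mathcal F)$, which is $\sigma_c^t$ on global sections. We must show that $\sigma'=\epsilon\kappa\sigma$. Since $D(\mathcal F)$ is torsion-free on $X$, we may work over the local ring of $\mathbf P$ at the generic point of $X$. Transposition preserves homotopies, so $\sigma'$ may be computed from any free resolution of length $c$ and any lift of $\sigma$.

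Over this regular local ring, $\mathcal F$ is a sum of copies of the residue field. Resolve each copy by the Koszul complex $\Lambda$ on a regular system of parameters. Fix a generator of $\Lambda_c$. By the Leibniz rule, the formula
$$\tau_i(a)(b)=(-1)^{i(i-1)/2}\,a\wedge b$$
defines an isomorphism of complexes $\Lambda\to\Lambda^\vee$, with $\tau_0=1$ and $\tau_c=\kappa$. Now $\sigma$ lifts to $\tau\otimes B$, where $B$ lifts the Gram matrix of the pairing. So $\sigma'$ is induced by $\kappa B^t$, which is congruent to $\epsilon\kappa B$ modulo the maximal ideal. This proves the symmetry.

If $\epsilon=-1$ and $\operatorname{char}K\ne2$, then $\sigma_0\Psi$ is alternating, and $\operatorname{Pf}(\sigma_0\Psi)^2=\det\sigma_0\cdot\det\Psi$. By part a) this is the Chow form of $\mathcal F$, which is defined up to a nonzero scalar. ∎
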